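\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\real}{\mathbb R}
\newcommand{\graph}{{\mathcal G}}
\newcommand{\gbar}{\overline{\graph}}
\newcommand{\gint}{\graph^{\circ}}
\newcommand{\bd}{\partial\gbar}
\newcommand{\alg}{{\mathcal A}}
\newcommand{\domain}{{\mathcal D}}
\newcommand{\en}{{\mathcal H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\numberwithin{equation}{section}

\title{\bf Reciprocity and Dirichlet to Neumann Measures \\
on Infinite Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Carlson's theorem that the Dirichlet to Neumann map
of a quantum graph with compact, weakly connected completion is a densely
defined, symmetric, nonnegative operator from continuous boundary functions
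to Radon measures. Symmetry is proved first, and the measures then come
directly from the maximum principle.
\end{abstract}

\vskip 15pt

2020 Mathematics Subject Classification 34B45

\section{Introduction}

A voltage imposed on the boundary of a network drives a current through that
boundary, and the Dirichlet to Neumann map records this response. When the
network is infinite its boundary may be a Cantor set, where pointwise normal
derivatives are unavailable. One remedy is to work with the energy of harmonic
extensions. This leads to quadratic forms on an $L^2$ space of the boundary,
studied for trees in \cite{Kigami} and for general weighted graphs in
\cite{KLSS,NP}. Normal derivatives and Neumann problems on the Royden boundary
of a graph are considered in \cite{HS}.

Carlson \cite{Carlson12}, building on \cite{Carlson08}, describes the current
by a measure. His setting is the equation $u''=qu$, with $q\ge 0$ integrable,
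on a metric graph $\graph$ whose completion $\gbar$ is compact and weakly
connected. Test functions are used to define the current $\Lambda_q(F,\Omega)$
which a continuous voltage $F$ drives through a clopen (closed and open) set
$\Omega\subset\bd$. The main result \cite[Thm.~5.2]{Carlson12} is that for $F$
of finite range these currents are the values of a Radon measure $\Lambda_qF$,
and that the operator $\Lambda_q$ is densely defined, symmetric, and
nonnegative.

The original proof begins by finding the signs of the currents, using Sard's
theorem and finite graphs cut out by level sets. The signs allow a premeasure
to be extended. Symmetry and nonnegativity come last, from finite graph
approximations, uniform energy bounds, and a compactness argument. A later
treatment of the case $q=0$ in \cite{Carlson20} also works through finite
subgraphs.

This note starts with symmetry. Let $L=-D^2+q$, and let $u_F$ solve $Lu=0$ with
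boundary values $F$. If the test functions $\phi,\psi$ have boundary values
$F,G$, then one orthogonal projection gives the reciprocity formula
\[
\int_\graph u_F\,L\psi=\int_\graph (u_F'u_G'+qu_Fu_G)=\int_\graph u_G\,L\phi .
\]
For $G=1_\Omega$ the left side is the definition of $\Lambda_q(F,\Omega)$.
The middle is a symmetric nonnegative form. By the maximum principle the right
side is a bounded linear functional of $G\in C(\bd)$, that is, a measure.
No sign information, premeasure, or approximating subgraph is required.

The tools are classical. For $q=0$, Carlson solved the Dirichlet problem on
these graphs by orthogonal projection in \cite[Sec.~3]{Carlson21}, and the
solution below adapts that argument. The middle expression above is the usual
Dirichlet to Neumann form, as in \cite{KLSS}. The right side is the balayage,
or sweeping, of $L\phi\,dx$ onto the boundary \cite[Ch.~IV]{Landkof}; for
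Euclidean domains, related bounds on normal derivatives by the mass of the
Laplacian appear in \cite{BP}. The contribution here is to use this formula to
replace both the measure construction and the limiting arguments of
\cite{Carlson12}. None of the results just cited is assumed in the proofs.

The second section constructs test functions and solves the Dirichlet problem.
The third proves the reciprocity formula and obtains the boundary measures.
The fourth section, which is not needed for the main theorem, recovers the
signs of the currents in a slightly stronger form. The main theorem is stated
in the final section.

\section{Foundations}

The graphs, test functions and equations in this section are those of
\cite{Carlson12}. All functions are real valued. Besides one variable analysis,
three textbook theorems \cite{Folland} are used. Let $X$ be a compact metric
space, and give $C(X)$ the maximum norm $\|\cdot\|$. A subalgebra of $C(X)$
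which contains the constants and separates points is dense
(Stone-Weierstrass). Integration identifies the dual of $C(X)$ isometrically
with the space $M(X)$ of finite signed Radon measures, normed by total
variation (Riesz). Finally, each bounded linear functional on a Hilbert space
is the inner product with some vector.

\subsection{Metric graphs}

Let $\graph$ be a connected, locally finite graph with countably many vertices,
each edge being a closed interval of finite positive length. Loops and multiple
edges are removed by subdivision. The distance $d(x,y)$ is the infimum of the
lengths of paths from $x$ to $y$, and $\gbar$ is the metric completion.
Deleting the vertices of degree one from $\graph$ leaves the interior $\gint$,
which is connected and dense in $\gbar$. The boundary is
$\bd=\gbar\setminus\gint$. Small closed balls about points of $\graph$ are
finite unions of closed intervals, so $\graph$ and $\gint$ are open in $\gbar$.

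It is assumed throughout that $\bd\ne\emptyset$, and that $\gbar$ is compact and
{\it weakly connected}. The last condition asks that for distinct
$x,y\in\gbar$ there be a finite set $W\subset\graph$ and disjoint open sets
$U\ni x$, $V\ni y$ with $\gbar\setminus W=U\cup V$.

The algebra $\alg$ of test functions consists of those $\phi\in C(\gbar)$ which
are smooth on each edge, constant near each vertex, and constant on each edge
outside some finite collection. Let $\domain\subset C(\bd)$ be the algebra of
continuous functions with finite range. It is spanned by the characteristic
functions $1_\Omega$ of clopen sets $\Omega\subset\bd$.

\begin{lem}\label{test}
$\domain$ is dense in $C(\bd)$, and every $F\in\domain$ has an extension
$\phi\in\alg$.
\end{lem}

\begin{proof}
The members of $\domain$ having such an extension form an algebra $\domain_1$
containing the constants. Given distinct $x,y\in\bd$, take $W,U,V$ as above, and
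let $K$ be the union of the finitely many edges meeting $W$. The function $1_U$
is locally constant off $W$, so is constant on every other edge. On each edge
of $K$, replace $1_U$ by a smooth function which has the same endpoint values
and is constant near both endpoints. The new function is continuous on $\graph$
and equals $1_U$ on the open set $\gbar\setminus K$, so it belongs to $\alg$.
No boundary value has changed. Thus $\domain_1$ separates $x$ from $y$, and is
dense by the Stone-Weierstrass Theorem.

If $\Omega$ is clopen, there is now a $\phi\in\alg$ with
$|\phi-1_\Omega|\le 1/3$ on $\bd$. Let $\theta:\real\to\real$ be smooth, with
$\theta(t)=0$ for $t\le 1/3$ and $\theta(t)=1$ for $t\ge 2/3$. Then
$\theta\circ\phi\in\alg$ extends $1_\Omega$, so $\domain_1=\domain$.
\end{proof}

\subsection{The energy form}

Fix a nonnegative $q\in L^1(\graph)$, and write $Lf=-f''+qf$. Let $\en$ be the
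space of functions $f\in C(\gbar)$ which are absolutely continuous on each edge
and have $f'\in L^2(\graph)$. Let $\en_0$ be the subspace of functions vanishing
on $\bd$. The form
\[
Q(f,g)=\int_\graph (f'g'+qfg),\quad f,g\in\en ,
\]
is symmetric and nonnegative. If $\phi\in\alg$, then $\phi\in\en$ and
$L\phi\in L^1(\graph)$. Since $\phi'$ is supported in finitely many edges and
vanishes at their endpoints, integration by parts gives
\begin{equation}\label{parts}
Q(f,\phi)=\int_\graph f\,L\phi,\quad f\in\en,\quad \phi\in\alg .
\end{equation}

\begin{lem}\label{hilbert}
With the inner product $Q$, the space $\en_0$ is a Hilbert space.
\end{lem}

\begin{proof}
The Cauchy-Schwarz inequality along simple paths gives
\[
|f(x)-f(y)|^2\le d(x,y)\,Q(f,f)
\]
for $x,y\in\graph$, and by continuity for $x,y\in\gbar$. Taking $y\in\bd$ shows
that $\|f\|^2\le{\rm diam}(\gbar)\,Q(f,f)$ for $f\in\en_0$, so $Q$ is positive
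definite there. A $Q$-Cauchy sequence $f_n$ in $\en_0$ therefore converges
uniformly to a continuous $f$ vanishing on $\bd$, while $f_n'$ converges in
$L^2(\graph)$ to some $g$. On each edge $f(b)-f(a)=\int_a^b g$, so $f\in\en_0$
and $f'=g$. Since $q$ is integrable, $Q(f_n-f,f_n-f)\to 0$.
\end{proof}

\subsection{$q$-harmonic functions}

Call $u\in C(\gbar)$ {\it $q$-harmonic} if on each edge it has an absolutely
continuous derivative with $u''=qu$ almost everywhere, and if
\begin{equation}\label{vertex}
\sum_{e\sim v}u_e'(v)=0
\end{equation}
at each interior vertex $v$. Here $u_e'(v)$ is the derivative along the
incident edge $e$ in the direction leaving $v$. The maximum principle has its
usual proof.

\begin{lem}\label{max}
A $q$-harmonic function $u$ whose maximum $M$ is nonnegative and is attained in
$\gint$ must be constant. Consequently every $q$-harmonic function satisfies
\begin{equation}\label{maxeq}
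\max_{\gbar}|u|=\max_{\bd}|u| .
\end{equation}
\end{lem}

\begin{proof}
Suppose $x\in\gint$ and $u(x)=M$. Regard $x$ as a vertex, subdividing an edge if
necessary. The derivatives $u_e'(x)$ are nonpositive with sum zero, so they all
vanish. If $M>0$, then $u''=qu\ge0$ near $x$, which forces $u\ge M$ near $x$.
If $M=0$, then $u$ vanishes on the incident edges, by uniqueness for the linear
initial value problem. Thus $\{x\in\gint : u(x)=M\}$ is open and closed in
$\gint$. As $\gint$ is connected and dense, $u$ is constant. Applying this to
$\pm u$ gives \eqref{maxeq}.
\end{proof}

The equation and the vertex conditions can both be checked with test functions.

\begin{lem}\label{weak}
A function $u\in C(\gbar)$ is $q$-harmonic if
\begin{equation}\label{weakeq}
\int_\graph u\,L\psi=0\quad\text{for all }\psi\in\alg\cap\en_0 .
\end{equation}
\end{lem}

\begin{proof}
Functions $\psi$ supported inside one edge show that $u''=qu$ there in the sense
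of distributions. Since $qu$ is integrable, $u$ has an absolutely continuous
derivative on the closed edge. Next let $\psi$ equal $1$ near an interior vertex
$v$, with support in the halves of the incident edges nearest $v$. Then
\[
0=\int_\graph u\,L\psi=\sum_{e\sim v}\int_e(u'\psi-u\psi')'
=-\sum_{e\sim v}u_e'(v),
\]
which is \eqref{vertex}.
\end{proof}

\begin{thm}\label{dirichlet}
Each $F\in C(\bd)$ has exactly one $q$-harmonic extension $u_F$. It depends
linearly on $F$, has $\|u_F\|=\|F\|$, and satisfies \eqref{weakeq}.
If $F\in\domain$, then $u_F\in\en$ and
\begin{equation}\label{orth}
Q(u_F,h)=0,\quad h\in\en_0 .
\end{equation}
\end{thm}

\begin{proof}
Once existence is known, uniqueness, linearity and the equality of norms follow
from \eqref{maxeq}.

Suppose $F\in\domain$, and extend it to $\phi\in\alg$ by \lemref{test}. The
functional $h\mapsto Q(\phi,h)$ is bounded on $\en_0$ by the Cauchy-Schwarz
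inequality. By \lemref{hilbert} it has the form $h\mapsto Q(h_0,h)$ with
$h_0\in\en_0$. The function $u_F=\phi-h_0\in\en$ extends $F$ and satisfies
\eqref{orth}. By \eqref{parts} it satisfies \eqref{weakeq}, so is $q$-harmonic.

For general $F$, take $F_n\in\domain$ converging uniformly to $F$. By
\eqref{maxeq} the functions $u_{F_n}$ converge uniformly to a continuous
extension of $F$. Since $L\psi$ is integrable, \eqref{weakeq} passes to the
limit, and \lemref{weak} applies again.
\end{proof}

The corresponding result \cite[Thm.~2.7]{Carlson12}, and with it the main
theorem of that paper, assumes that $\int_\graph q^2/\omega<\infty$ for some
summable positive edge weights $\omega(e)$. Edge lengths are at most
$2\,{\rm diam}(\gbar)$, so by the Cauchy-Schwarz inequality that condition
implies the integrability of $q$ assumed here.

\section{The Dirichlet to Neumann function}

This section defines the current through a clopen set, and shows that for
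voltages in $\domain$ it is given by a measure.

\subsection{Reciprocity}

Suppose $F\in C(\bd)$ and $\Omega\subset\bd$ is clopen. Following
\cite{Carlson12}, choose an extension $\psi\in\alg$ of $1_\Omega$ and put
\begin{equation}\label{DN}
\Lambda_q(F,\Omega)=\int_\graph u_F\,L\psi .
\end{equation}
Two choices of $\psi$ differ by a member of $\alg\cap\en_0$, so by
\eqref{weakeq} they give the same value. On a finite graph, \eqref{DN} is the
sum of the outward derivatives of $u_F$ at the vertices in $\Omega$.

\begin{lem}\label{recip}
If $\phi,\psi\in\alg$ extend $F,G\in\domain$ respectively, then
\begin{equation}\label{recipeq}
\int_\graph u_F\,L\psi=Q(u_F,u_G)=\int_\graph u_G\,L\phi .
\end{equation}
\end{lem}

\begin{proof}
Since $\psi-u_G\in\en_0$, equations \eqref{parts} and \eqref{orth} give
\[
\int_\graph u_F\,L\psi=Q(u_F,\psi)=Q(u_F,u_G).
\]
Exchanging $F$ and $G$ gives the second equality.
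\end{proof}

\subsection{Boundary measures}

The right side of \eqref{recipeq} involves no derivative of $u_G$, and makes
sense for every continuous $G$. This is all that is needed to produce a measure.

\begin{thm}\label{measure}
For each $F\in\domain$ there is a unique $\mu_F\in M(\bd)$ such that
$\mu_F(\Omega)=\Lambda_q(F,\Omega)$ for all clopen $\Omega\subset\bd$.
If $\phi\in\alg$ extends $F$, then
\begin{equation}\label{sweep}
\int_{\bd}G\,d\mu_F=\int_\graph u_G\,L\phi,\quad G\in C(\bd),
\end{equation}
and the total variation of $\mu_F$ is at most $\int_\graph|L\phi|$.
\end{thm}

\begin{proof}
By \thmref{dirichlet} the right side of \eqref{sweep} is linear in $G$, and
\[
\Bigl|\int_\graph u_G\,L\phi\Bigr|\le\|G\|\int_\graph|L\phi| .
\]
The Riesz Theorem provides a measure $\mu_F$ satisfying \eqref{sweep} and the
stated bound. With $G=1_\Omega$, \lemref{recip} gives
$\mu_F(\Omega)=\Lambda_q(F,\Omega)$. Two measures which agree on clopen sets
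define the same functional on the dense subspace $\domain$, so are equal.
\end{proof}

\section{Characteristic functions}

Although signs played no part in \thmref{measure}, they are easily found by a
truncation of the kind familiar from the theory of Dirichlet forms \cite{FOT}.
The next result contains \cite[Thm.~4.4]{Carlson12}, where the first inequality
is shown to be strict when $q$ vanishes near $\bd$.

\begin{thm}\label{signs}
Let $\Omega$ and $E$ be nonempty clopen subsets of $\bd$, with $\Omega\ne\bd$.
Then $\Lambda_q(1_\Omega,E)<0$ if $E\cap\Omega=\emptyset$, and
$\Lambda_q(1_\Omega,E)>0$ if $E\subset\Omega$.
\end{thm}

\begin{proof}
Let $u$ and $w$ be the $q$-harmonic extensions of $1_\Omega$ and $1_E$.
If $u\le0$ somewhere in $\gint$, then $-u$ attains a nonnegative maximum in
$\gint$, and \lemref{max} makes $u$ a nonpositive constant. As $u=1$ on
$\Omega$, it follows that $u>0$ on $\gint$. The same holds for $w$.

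If $E\cap\Omega=\emptyset$, then $m=\min(u,w)$ is a nonzero element of $\en_0$.
At each point one of the nonnegative functions $u-m$, $w-m$ vanishes, and inside
an edge so does its derivative, if it exists. Together with \eqref{orth} this
gives
\[
0=Q(u-m,w-m)=Q(u,w)+Q(m,m).
\]
By \lemref{recip}, $\Lambda_q(1_\Omega,E)=Q(u,w)=-Q(m,m)<0$.

If $E\subset\Omega$, apply the first case to $\Omega^c=\bd\setminus\Omega$, and
use \lemref{recip} with $\phi=1$:
\[
\Lambda_q(1_\Omega,E)=\Lambda_q(1,E)-\Lambda_q(1_{\Omega^c},E)
>\Lambda_q(1,E)=\int_\graph qw\ge0 . \qedhere
\]
\end{proof}

A nonnegative continuous function supported in a clopen set is a uniform limit
of nonnegative members of $\domain$ supported in that set. Hence
$\mu_{1_\Omega}$ is a positive measure on $\Omega$ and a negative measure on
$\Omega^c$, as in \cite[Thm.~4.6]{Carlson12}.

\section{Operator Theory}

The Dirichlet to Neumann map is defined on $\domain$ by $\Lambda_qF=\mu_F$.
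Since \eqref{DN} is linear in $F$, the uniqueness in \thmref{measure} shows that
$\Lambda_q$ is linear, and that it is the operator considered in
\cite{Carlson12}. Write $\langle\mu,G\rangle=\int_{\bd}G\,d\mu$.

\begin{thm}
Let $\graph$ be a connected, locally finite metric graph whose completion is
compact and weakly connected, with $\bd\ne\emptyset$. Let $q\ge0$ be integrable
on $\graph$. Then $\Lambda_q$, with domain $\domain$, is a densely defined,
symmetric, nonnegative operator from $C(\bd)$ to $M(\bd)$. More precisely,
\begin{equation}\label{form}
\langle\Lambda_qF,G\rangle=\int_\graph(u_F'u_G'+qu_Fu_G),\quad F,G\in\domain .
\end{equation}
\end{thm}

\begin{proof}
The domain is dense by \lemref{test}, and the values lie in $M(\bd)$ by
\thmref{measure}. Equations \eqref{sweep} and \eqref{recipeq} give \eqref{form},
whose right side is symmetric in $F$ and $G$ and is nonnegative when $F=G$.
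\end{proof}

\end{document}
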